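# Optimal protocols for trapped-ion gates with squeezed phonons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parametric amplification of ion motion strengthens phonon-mediated spin-spin interactions. With a spin-dependent force of strength $f$ and a parametric drive of strength $g$, the stroboscopic protocol of Ge *et al.* accumulates a geometric phase of $0.47(f/g)^2e^{gT/3}$ in a time $T$. The optimal protocol was left open. Here we find the largest phase exactly, for every $T$ and any number of modes. For a closed loop it is asymptotic to $2(f/g)^2e^{gT/2}$. If the squeezing must also be undone within the gate, the optimum with $m$ modes is asymptotic to $4(f/g)^2e^{mgT/(2m+1)}$. At any fixed gate error, the shortest gate takes $gT=3\ln(g/f)+O(1)$, asymptotically half the time of the best stroboscopic protocol. All of these bounds are attained by explicit drives.

## I. Introduction

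Most entangling gates for trapped ions use a spin-dependent force (SDF) to carry a motional mode around a loop in phase space [1,2]. The enclosed area sets the spin-spin phase, so the available force limits the gate speed. Parametric amplification (PA) relaxes this limit, because modulating the trap enlarges spin-dependent displacements without any increase in the force [3,4].

Ge *et al.* first proposed a continuous protocol, whose phase grows as $T^3$ [3]. They then showed that alternating SDF and PA pulses gives exponential growth, $e^{gT/4}$ for a square and $e^{gT/3}$ for a triangle [5]. Their Appendix B formulates the search for the optimal protocol and leaves it unsolved. Amplified interactions have since been studied experimentally [6,7]. Hamiltonian amplification [8–10] removes the need for a phase reference, and its gain is expressed through the amount of squeezing rather than the time needed to produce it. Furches and Ortiz Marrero bounded the growth of oscillator energy under drive constraints like ours, in a study of state transfer [11]. To our knowledge, the triangle of Ref. [5] remains the fastest proposed gate of this kind at large $gT$.

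Here we optimize over all SDF and PA waveforms. The exponent $1/3$ turns out to be optimal only when three conditions are imposed together: a single mode is used, the loop closes exactly, and the squeezing is undone within the gate. In that case we improve the prefactor by a factor of $8.5$, which is the most possible. Dropping any one of the conditions raises the exponent, and we find its optimal value in each case.

Section II defines the model and the requirements on a gate. Section III gives the optimal protocols, an error analysis and a comparison with earlier work. Section IV lists open questions. The proofs are in the appendices.

## II. Overview of geometric phase gates with bounded drives

### A. The effective Hamiltonian

As in Ref. [5], we work in the Lamb-Dicke regime and make the rotating-wave approximation. Let $N$ spins couple to $m$ modes through $\hat S=N^{-1/2}\sum_i\hat\sigma_z^{(i)}$. With $\hbar=1$,

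$$
\hat{\mathcal H}(t)=\sum_{j,k}\Big[h_{jk}\hat a_j^\dagger\hat a_k+\tfrac i2\big(K_{jk}\hat a_j^\dagger\hat a_k^\dagger-\text{h.c.}\big)\Big]+i\hat S\sum_j\big(u_j\hat a_j^\dagger-\text{h.c.}\big).\tag{1}
$$

A *protocol* is any time-dependent choice of Hermitian $h$, symmetric $K$ and vector $u$ with $\|K\|\le g$ in operator norm and $|u|\le f$. The drives may overlap. For $m=1$ this includes the protocols of Refs. [3,5]. For $m=2,3$ one can use the center-of-mass modes along different trap axes. The off-diagonal entries of $K$ then require two-mode squeezing [12], a resource not used in Ref. [5].

We measure time in units of $1/g$ and displacements in units of $f/g$, and write $\tau=gT$. The displacement per unit $\hat S$ obeys

$$
\dot\alpha=-ih\alpha+K\bar\alpha+u,\qquad \|K\|\le1,\quad |u|\le1.\tag{2}
$$

Let $M(t)$ be the real-linear propagator of Eq. (2) with $u=0$. It preserves the symplectic form $\omega(a,b)=\mathrm{Im}(a^\dagger b)$. Define

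$$
v=M^{-1}u,\qquad X(t)=\int_0^t v(s)\,ds,\qquad A=\int_0^\tau\omega(X,v)\,dt.\tag{3}
$$

In the interaction picture of the quadratic terms, the SDF is a displacement with velocity $\hat Sv$. The composition law $\hat{\mathcal D}(b)\hat{\mathcal D}(a)=e^{i\omega(a,b)}\hat{\mathcal D}(a+b)$ therefore gives

$$
\hat{\mathcal U}=\hat{\mathcal U}_P\,\hat{\mathcal D}\Big(\tfrac fg\hat SX(\tau)\Big)\,e^{i\phi\hat S^2},\qquad \phi=(f/g)^2A,\tag{4}
$$

where $\hat{\mathcal U}_P$ acts only on the motion. The phase $\Phi$ of Ref. [5] is $\phi/N$. Two ions are maximally entangled at $\phi=\pi/4$.

Passive transformations, meaning phase shifts and beam splitters, cost nothing in this model. If $\dot W=-ihW$, the substitution $\alpha\to W\alpha$ removes $h$ and replaces $K,u$ by $W^\dagger K\bar W,\,W^\dagger u$, which have the same norms. Any passive step in a protocol can thus be absorbed into the later drives.

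### B. Requirements on a gate

#### 1. Residual spin-motion entanglement

We call a protocol *closed* if $X(\tau)=0$. The spins then undergo the exact gate for every motional state. Otherwise let $r=(f/g)|X(\tau)|$. For thermal modes with occupation $\bar n$, the coherence between eigenvalues $s,s'$ of $\hat S$ is multiplied by $\exp[-(\bar n+\frac12)(s-s')^2r^2]$. The infidelity for a pure spin state is therefore at most

$$
(2\bar n+1)\,\mathrm{Var}(\hat S)\,r^2.\tag{5}
$$

#### 2. Residual squeezing

We call a protocol *restoring* if $M(\tau)$ is passive, so that $\hat{\mathcal U}_P$ conserves the phonon number and returns the ground state to itself. The polygons of Ref. [5] are closed and restoring. Since $\hat{\mathcal U}_P$ does not involve the spins, restoration has no effect on the fidelity of the gate just performed.

#### 3. Gate time

The $k$-sided polygon of Ref. [5], with its optimal SDF pulse length $2/g$, has sides of length $2e^{\tau/2k-1}$. Hence

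$$
A_{k\text{-gon}}=2k\cot(\pi/k)\,e^{\tau/k-2}.\tag{6}
$$

The closed forms printed in the arXiv version of Ref. [5] are four times smaller, and we compare against the larger value (6). The triangle needs $gT=6\ln(g/f)+O(1)$ to reach a fixed $\phi$.

## III. Optimal enhancement of the coherent interaction

### A. The optimal protocol

When restoration is not required, the problem reduces to one variable, the length $\rho$ of the displacement. The PA should increase $\rho$ at the full rate and then decrease it. The radial part of the force adds to this change, while the tangential part accumulates phase at a rate proportional to $\rho$.

For $0\le\rho\le P$, let $\lambda_P(\rho)$ be the nonnegative solution of $\rho\lambda+\sqrt{\rho^2+\lambda^2}=P$, namely

$$
\lambda_P(\rho)=\frac{P^2-\rho^2}{P\rho+\sqrt{P^2-\rho^2+\rho^4}}.\tag{7}
$$

**Theorem 1.** *Let $\tau>0$ and $\delta\ge0$. For any number of modes, the largest $|A|$ among protocols with $|X(\tau)|\le\delta$ is*

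$$
A_*(\tau,\delta)=\max_{P>0}\Big[P\tau-\int_0^P\lambda_P\,d\rho-\int_{\min(\delta,P)}^P\lambda_P\,d\rho\Big].\tag{8}
$$

*It is attained with one mode and $h=0$. If $\tau'=\tau-\ln(1+\delta)$ is positive, then*

$$
2(1+\delta)\big(e^{\tau'/4}-1\big)^2\le A_*(\tau,\delta)\le2(1+\delta)\,e^{\tau'/2}.\tag{9}
$$

To write the optimal drive, take the maximizing $P$ and put $\lambda=\lambda_P(\rho)$ and $R=\sqrt{\rho^2+\lambda^2}$. Then

$$
K=\pm e^{2i\chi},\qquad u=e^{i\chi}\,\frac{\pm\lambda+i\rho}{R},\qquad \dot\rho=\pm\Big(\rho+\frac\lambda R\Big),\qquad\dot\chi=\frac1R.\tag{10}
$$

The upper sign applies while $\rho$ rises from $\min(\delta,P)$ to $P$, and the lower sign while it falls to zero. Both drives stay at full amplitude, and only their phases are modulated.

For closed loops, Eq. (9) gives $A_*\sim2e^{\tau/2}$. The mode is left squeezed, but this squeezing need not accumulate. A second gate with a mirrored, time-reversed waveform has the same phase and undoes it (Appendix A). A sequence of gates on one mode can therefore run at the rate of Theorem 1, with the motion restored after every second gate.

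### B. Protocols that restore the motion

Now require each gate to be closed and restoring. Let $A_m(\tau)$ be the supremum of $|A|$ over such protocols on $m$ modes.

**Theorem 2.** *For every fixed $m\ge1$, as $\tau\to\infty$,*

$$
A_m(\tau)=\big(4+o(1)\big)\exp\Big(\frac{m\tau}{2m+1}\Big).\tag{11}
$$

*For every $\ell>0$ there is an explicit closed, restoring protocol with*

$$
A=4\big(1-e^{-\ell/2}\big)^2e^{m\ell},\qquad \tau\le(2m+1)\Big(\ell+\sqrt{2/(e^{2\ell}-1)}\Big).\tag{12}
$$

The protocol has $2m+1$ stages of length $\ell$, during which all modes are squeezed at the full rate. The force pushes one mode along its amplified quadrature in the first half of a stage. It pushes one mode along its attenuated quadrature in the second half. Between stages, one mode has its squeezing reversed and an exponentially short correction pulse is applied.

The resulting path $X(t)$ is a polygon with $2m+1$ sides in a $2m$-dimensional phase space. Only pairs of sides that are $m$ stages apart contribute to its area, and each such pair benefits from a gain $e^{m\ell}$.

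For $m=1$, Eq. (11) exceeds the stroboscopic triangle by the factor $2e^2/\sqrt3\approx8.5$. For $m=2$ and $m=3$ the exponent rises to $2/5$ and $3/7$. Appendix B gives the construction, and Appendix C proves that no protocol does better.

### C. Gate time at fixed error

An experiment tolerates a small residual displacement $r$. In our units this is $\delta=rg/f$, which is large when the force is weak. The tolerance then changes the leading term of the gate time.

**Theorem 3.** *Fix $\phi>0$ and $0<r\le\sqrt\phi$, and let $g/f\to\infty$. Up to an additive $o(1)$, the least $gT$ that produces the phase $\phi$ is as follows, where $0\le\zeta\le r^2/\phi$.*

| | Requirement | Least $gT$ |
|---|---|---|
| (a) | closed and restoring, $m$ modes | $(2+1/m)\,[\,2\ln(g/f)+\ln(\phi/4)\,]$ |
| (b) | closed | $4\ln(g/f)+2\ln(\phi/2)$ |
| (c) | residual at most $r$, restoring, one mode | $4\ln(g/f)+\ln(\phi^3/16r^2)+\zeta$ |
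| (d) | residual at most $r$ | $3\ln(g/f)+\ln(\phi^2/4r)$ |

Case (a) follows by inverting Eq. (11), and cases (b) and (d) by inverting Eq. (9). A phase below the maximum is reached by scaling down $u$. Case (c) is proved in Appendix D.

In case (c) we omit one side of the triangle and arrange the squeezing so that this side is short compared with the zero-point motion. It uses the same resources as Ref. [5] and also restores the motion, yet it lowers the coefficient of $\ln(g/f)$ from 6 to 4. Squeezing has previously been used to hide spin information carried away by a lossy resonator [13,14]. Here it hides the gap in an open loop.

### D. Error analysis

#### 1. Motional excursions

Every protocol has $|A|\le\tau\max\rho$, with $\rho$ as defined in Appendix A. A faster gate at fixed force therefore requires a larger excursion, as any scheme of this kind must.

The single-mode protocol of Theorem 2, started in the middle of a stage, stretches the wave packet by $O(\sqrt A)$ (Appendix E). This is the same order as for the polygons of Ref. [5] at equal phase. The protocols with larger exponents can squeeze more strongly. For example, at $\delta=0$ the drive (10) amplifies for a time $\tau/2$, and $e^{\tau/2}$ is of order $A$. The Lamb-Dicke condition and trap anharmonicity will limit the usable $gT$ earlier for these protocols.

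#### 2. Mode frequency fluctuations

For the single-mode protocol of Theorem 2, a static offset $\Delta$ produces a first-order residual displacement

$$
r=O\big(A\sqrt\phi\,|\Delta|/g\big)\tag{13}
$$

(Appendix E). This has the same dependence on the gain as the estimate in Ref. [5]. Spin decoherence that grows in proportion to $T$, such as photon scattering, falls in proportion to the gate time.

### E. Comparison to earlier protocols

For a single loop, the continuous protocol [3] has $A=\tau^2\big(\tau+\sqrt{\tau^2+4\pi^2}\big)/4\pi^2$. The table evaluates this expression and Eqs. (6), (9) and (12). All of the protocols listed are closed.

| Protocol | $A$ at large $\tau$ | $A$ at $\tau=24$ |
|---|---|---|
| Continuous [3] | $\tau^3/2\pi^2$ | $7.1\times10^2$ |
| Square [5] | $1.08\,e^{\tau/4}$ | $4.4\times10^2$ |
| Triangle [5] | $0.47\,e^{\tau/3}$ | $1.4\times10^3$ |
| Theorem 2, one mode | $4e^{\tau/3}$ | $>1.1\times10^4$ |
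| Theorem 2, two modes | $4e^{2\tau/5}$ | $>4.6\times10^4$ |
| Theorem 1 | $2e^{\tau/2}$ | $>3.2\times10^5$ |

For a maximally entangling two-ion gate at $g/f=40$, the triangle needs $gT\approx23.7$. The single-mode protocol of Theorem 2 needs $gT\approx17.6$, and Theorem 1 gives $gT<13.1$.

The continuous and stroboscopic protocols outperform each other in different ranges of $\tau$ [5]. The drive (10) is at least as good as both at every $\tau$, as is any comparison with a Hamiltonian-amplification sequence of the form (1).

## IV. Outlook

We have determined how much geometric phase a bounded SDF and a bounded parametric drive can produce. The answer is exact when the motion may remain squeezed, and sharp to leading order, including the prefactor, when it must be restored.

These are results about the model (1). They do not account for heating, anharmonicity, spectator modes or counter-rotating terms. The upper bounds also do not cover noncommuting spin operators or spin-dependent squeezing [15]. Within the model, the exact value of $A_m(\tau)$ at finite $\tau$ remains open, as does case (c) of Theorem 3 for several modes. The most useful extension for experiments would be to impose a limit on the peak squeezing together with insensitivity to the mode frequency.

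## Appendix A: Proof of Theorem 1

**Reduction.** Put $\alpha(t)=M(t)[X(t)-X(\tau)]$ and $\rho=|\alpha|$. This is the solution of Eq. (2) with $\alpha(\tau)=0$, and $\rho(0)=|X(\tau)|$. Since $M$ is symplectic and $\omega(X(\tau),X(\tau))=0$,

$$
A=\int_0^\tau\omega(\alpha,u)\,dt.
$$

Where $\rho>0$, write $\alpha^\dagger u/\rho=u_\parallel+iu_\perp$. Then $u_\parallel^2+u_\perp^2\le1$, and

$$
\omega(\alpha,u)=\rho u_\perp,\qquad|\dot\rho|\le\rho+|u_\parallel|.\tag{A1}
$$

On the set where $\rho=0$, both $\omega(\alpha,u)$ and $\dot\rho$ vanish almost everywhere.

**Upper bound.** We use a Hamilton-Jacobi verification argument. Let $P=\max\rho$, which we may assume positive, and let $\lambda=\lambda_P(\rho(t))$. Equation (A1) and the Cauchy-Schwarz inequality give

$$
|\omega(\alpha,u)|+\lambda|\dot\rho|\le\rho\lambda+\sqrt{\rho^2+\lambda^2}=P.\tag{A2}
$$

The function $\rho$ rises from at most $\min(\delta,P)$ to $P$ and then falls to zero. Integrating Eq. (A2) yields $|A|\le F(P)$, where $F$ is the bracket in Eq. (8).

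**Attainment.** For any $P>0$, the function $\alpha=\rho e^{i\chi}$ defined by Eq. (10) solves Eq. (2) with $h=0$ and $|K|=|u|=1$. It has $\omega(\alpha,u)=\rho^2/R$, so Eq. (A2) holds with equality. Its duration is

$$
\Theta(P)=\Big(\int_0^P+\int_{\min(\delta,P)}^P\Big)\frac{d\rho}{\rho+\lambda/R}.
$$

Implicit differentiation gives $\partial_P\lambda_P=1/(\rho+\lambda/R)$. Since $\lambda_P(P)=0$, we obtain $F'(P)=\tau-\Theta(P)$.

Substitute $\rho=Px$ and $\lambda=P\Lambda$, so that $Px\Lambda+\sqrt{x^2+\Lambda^2}=1$. The integrand becomes $dx/(x+c/P)$ with $c=\Lambda/\sqrt{x^2+\Lambda^2}$. At fixed $x$, both $\Lambda$ and $c$ decrease with $P$, and the range of integration does not shrink. Hence $\Theta$ is continuous and strictly increasing.

Dominated convergence gives $\Theta\to0$ as $P\to0$, while $c\le1$ gives $\Theta\ge\ln(1+P)$. Exactly one $P$ therefore has $\Theta(P)=\tau$. It maximizes $F$, and its protocol has $A=F(P)$. This proves Eq. (8).

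**Explicit bounds.** From $|\dot\rho|\le\rho+1$ we get $\rho\le\min\{(1+\delta)e^t,\,e^{\tau-t}\}$. Also $|A|\le\int\rho\,dt$ and

$$
\int_{\mathbb R}\min(ae^t,be^{-t})\,dt=2\sqrt{ab}.\tag{A3}
$$

This gives the upper bound in Eq. (9).

For the lower bound, keep the squeezing axis aligned with $\alpha$, start at $\rho=\delta$, and use four steps.

1. Amplify with an outward force for a time $\tau'/4$, reaching $\rho_1=(1+\delta)e^{\tau'/4}-1$.
2. Amplify with a tangential force for a time $\tau'/4$.
3. Attenuate with a tangential force for a time $\tau'/4$, returning to $\rho_1$.
4. Attenuate with an inward force for a time $\ln(1+\rho_1)$, reaching zero.

The total time is $\tau$. Steps 2 and 3 each contribute $\rho_1(e^{\tau'/4}-1)$ to $A$, and $\rho_1\ge(1+\delta)(e^{\tau'/4}-1)$. ∎

**Repeated gates.** Write a closed single-mode protocol with $h=0$ as $\dot\alpha=G(t)\alpha+u(t)$, where $G$ is a real symmetric traceless matrix. For a reflection $Q$ of the plane, the drives $-QG(\tau-t)Q$ and $-Qu(\tau-t)$ are admissible. They produce the closed trajectory $Q\alpha(\tau-t)$ and the propagator $QM(\tau)^{-1}Q$. Reflection and time reversal each change the sign of $A$, so the phase is unchanged.

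Decompose $M(\tau)=O_1ZO_2$ with rotations $O_1,O_2$ and diagonal $Z$. Choose $Q=O_1Q_0O_1^{-1}$ with $Q_0=\mathrm{diag}(1,-1)$. The propagator of the two gates together is $QO_2^{-1}Q_0O_2$, which is a rotation.

## Appendix B: The restoring protocol

Let $n=2m+1$, and take indices $k$ modulo $n$. Let $C_{jk}$ equal $1$ if $k\equiv j+m$, equal $-1$ if $k\equiv j-m$, and vanish otherwise. Consider the $2m$-dimensional real space spanned by vectors $w_k$ with the single relation $\sum_kw_k=0$. The rows of $C$ sum to zero, so

$$
\omega(w_j,w_k)=e^{m\ell}C_{jk}
$$

defines an antisymmetric form on this space.

At time $s\in[0,\ell]$ within stage $k$, define for $j=1,\dots,m$

$$
x_j=e^{-(m-j)\ell-s}\,w_{k+j-m},\qquad y_j=e^{s-j\ell}\,(w_{k+1}+\dots+w_{k+j}).\tag{B1}
$$

The indices occurring in two $x$ vectors differ by less than $m$, and likewise for two $y$ vectors. Thus $\omega(x_i,x_j)=\omega(y_i,y_j)=0$.

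For $1\le i,l\le m$, the pairing $\omega(w_{k+i-m},w_{k+l})$ equals $e^{m\ell}$ if $l=i$, equals $-e^{m\ell}$ if $l=i+1$, and vanishes otherwise. Summing over $l\le j$ shows that $\omega(x_i,y_j)$ is $1$ for $i=j$ and $0$ otherwise. So Eq. (B1) is a symplectic basis.

We choose $M(t)$ to send $x_j$ and $y_j$ to the real and imaginary unit vectors of mode $j$. The basis at the starting time identifies our space with $\mathbb C^m$. Within a stage, this $M(t)$ is generated by $K=I$ and $h=0$.

**Junctions.** Label the bases just before and just after the start of a stage by $-$ and $+$. Equation (B1) and $\sum_k w_k=0$ give

$$
\begin{aligned}
x_j^+&=x_{j+1}^-,& y_j^+&=y_{j+1}^--e^{-j\ell}y_1^-\qquad(j<m),\\
x_m^+&=y_1^-,& y_m^+&=-x_1^--\sum_{j=2}^me^{-(j-1)\ell}x_j^--e^{-m\ell}y_1^-.
\end{aligned}\tag{B2}
$$

This change of basis $B$ is symplectic. It differs from a signed permutation by a matrix of Frobenius norm at most $\epsilon=\sqrt{2/(e^{2\ell}-1)}$. Hence $\|B^{-1}\|=\|B\|\le1+\epsilon$.

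By the symplectic polar decomposition [16], $B^{-1}$ is a passive map times $e^G$, where $G$ is a squeezing generator of norm $\ln\|B\|$. The junction is therefore realized by a PA pulse of duration at most $\epsilon$, applied with the force off. After $n$ stages and junctions the basis returns to itself, so the protocol is restoring.

**Force.** For $s<\ell/2$ choose $u=Mx_m$, and for $s>\ell/2$ choose $u=My_1$. Both are unit vectors. They give $v=e^{-s}w_k$ and $v=e^{s-\ell}w_{k+1}$, respectively.

Thus $X$ traces the closed polygon with successive sides $2(1-e^{-\ell/2})w_k$. The phase of a closed curve does not depend on its starting point. Among pairs $0\le j<k<n$, there are $m+1$ with $k-j=m$ and $m$ with $k-j=m+1$. Hence

$$
\sum_{j<k}C_{jk}=1,\tag{B3}
$$

which proves Eq. (12). Taking $\ell=\tau/n-O(e^{-\tau/n})$ and idling for any remaining time gives the lower bound in Eq. (11). ∎

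## Appendix C: Upper bound for restoring protocols

Fix a closed, restoring protocol. In this appendix set

$$
n=2m+1,\qquad \ell=\tau/n,\qquad L=m\ell,\qquad\beta=\tau/(2m+2).
$$

Then $m\beta<L$, $\ell/2\le\beta$, and $L+\ell/2=\tau/2=(m+1)\beta$. Implied constants depend only on $m$.

Define the norms $\|w\|_t=|M(t)w|$. Because $M(\tau)$ is passive, $\|w\|_\tau=\|w\|_0$, so we may extend these norms and $v$ periodically. The gain between two times is

$$
\Gamma(s,t)=\max_{w\ne0}\frac{\|w\|_t}{\|w\|_s}=\max\{\omega(p,q):\|p\|_s=\|q\|_t=1\}.
$$

It is symmetric, periodic in each argument, and satisfies $\Gamma(s,t)\le\Gamma(s,t')\Gamma(t',t)$. Equation (2) and $\|v(t)\|_t\le1$ give

$$
|\omega(v(s),v(t))|\le\Gamma(s,t)\le e^{|t-s|}.\tag{C1}
$$

The proof first shows that the gain cannot be maximal over every interval of length $L$. It then uses this fact to reduce the path to an $n$-sided polygon.

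### 1. An interval of low gain

**Lemma 1.** *There is a time $s$ with $\Gamma(s,s+L)\le2m\,e^{m\beta}$.*

*Proof.* For $j=0,\dots,m$ put $\kappa_j=(j-m/2)\ell/2$. Choose $p_j,q_j$ with

$$
\|p_j\|_{j\beta}=e^{\kappa_j},\qquad\|q_j\|_{j\beta+L}=e^{-\kappa_j},\qquad\omega(p_j,q_j)=\Gamma(j\beta,j\beta+L).
$$

Every other pairing has modulus at most $e^{m\beta}$. Indeed, Eq. (C1) bounds its logarithm as follows.

- For $(p_j,p_k)$ and $(q_j,q_k)$, the bound is $|j-k|\beta+|j+k-m|\ell/2$. This is at most $m\beta$, since $|j-k|+|j+k-m|\le m$.
- For $(p_j,q_k)$ with $k<j$, it is $L-(j-k)(\beta-\ell/2)\le m\beta$.
- For $(p_j,q_k)$ with $k>j$, going the other way around the period gives $\tau-L-(k-j)(\beta+\ell/2)\le m\beta$.

These $2m+2$ vectors lie in a space of dimension $2m$, so they satisfy a nontrivial linear relation. Take the vector whose coefficient has the largest modulus, and pair the relation with its partner. This bounds one of the numbers $\omega(p_j,q_j)$ by $2m\,e^{m\beta}$. ∎

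### 2. A partition of the period

**Lemma 2.** *Let $\gamma=(L-m\beta)/2n$, which is a positive multiple of $\tau$. There are increasing times $t_k$, with $t_{k+n}=t_k+\tau$, such that*

$$
\Gamma(t,t')\le\sqrt{2m}\,e^{L-\gamma}\quad\text{whenever } t,t'\in[t_k,t_{k+m}].
$$

*Proof.* Take $s$ from Lemma 1 and set $t_k=s+k\ell+d_k$. Here $d_k$ has period $n$ and $d_{jm}=(n-j)\gamma$ for $j=1,\dots,n$. This defines every $d_k$, because $m$ and $n$ are coprime. The times increase because $0\le d_k\le2m\gamma<\ell$.

If $k\not\equiv0$, then $t_{k+m}-t_k=L-\gamma$, and Eq. (C1) suffices. The remaining interval is $[s,s+L+2m\gamma]$. For $t\le t'$ in it, we have $\Gamma(t,t')\le e^{t'-t}$. Passing instead through the times $s$, $s+L$ and $t_m$ gives

$$
\Gamma(t,t')\le2m\,e^{m\beta+L+4m\gamma-(t'-t)}.
$$

The geometric mean of the two bounds is $\sqrt{2m}\,e^{L-\gamma}$. ∎

### 3. Reduction to a polygon

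Let $I_k=[t_{k-1},t_k)$, $Y_k=\int_{I_k}v\,dt$ and $E=\tau^2e^{L-\gamma}$. Closure gives $\sum_{k=1}^nY_k=0$.

Unless $k\equiv j\pm m$, the intervals $I_j$ and $I_k$ lie, modulo the period, among $m$ consecutive intervals. In that case Lemma 2 gives

$$
\omega(Y_j,Y_k)=O(E),\qquad\omega(v(t),Y_k)=O(E)\quad(t\in I_j).\tag{C2}
$$

The phase accumulated within each $I_k$ is also $O(E)$.

Pairing $\sum_jY_j=0$ with $Y_k$ shows that $\omega(Y_k,Y_{k+m})=\omega(Y_{k-m},Y_k)+O(E)$. Put $\Omega=\omega(Y_0,Y_m)$. Using coprimality and Eq. (B3), we find

$$
\omega(Y_j,Y_k)=\Omega\,C_{jk}+O(E),\qquad A=\Omega+O(E).\tag{C3}
$$

Since $E=o(e^L)$, it remains to prove $|\Omega|\le(4+o(1))e^L$. We may assume $|\Omega|\ge e^L$. Then $\eta=E/|\Omega|$ is exponentially small in $\tau$.

The matrix $(C_{jk})_{1\le j,k\le2m}$ is invertible, because the form in Appendix B has a symplectic basis. By Eq. (C3), $Y_1,\dots,Y_{2m}$ are therefore a basis for large $\tau$, and the inverse of their pairing matrix is $O(1/|\Omega|)$.

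For $t\in I_k$ define

$$
a(t)=\omega(v(t),Y_{k+m})/\Omega,\qquad z(t)=v(t)-a(t)Y_k.
$$

We claim that $\omega(z(t),Y_j)=O((1+|a(t)|)E)$ for every $j$. For $j\not\equiv k\pm m$ this is Eq. (C2). For $j\equiv k+m$ it follows from the definition of $a$ and Eq. (C3). For $j\equiv k-m$ it then follows from closure.

Consequently $z(t)$ has coefficients $O((1+|a(t)|)\eta)$ in the above basis. For $t\in I_k$ and $t'\in I_{k+m}$, writing $a=a(t)$ and $a'=a(t')$, expansion gives

$$
\big|\omega(v(t),v(t'))/\Omega-aa'\big|\le\xi^2(1+|a|)(1+|a'|),\qquad\xi=O(\sqrt\eta).\tag{C4}
$$

### 4. The sharp constant

Put $b(t)=\max\{|a(t)|-\xi(1+|a(t)|),\,0\}$. When $b(t)$ and $b(t')$ are both positive, their product is at most $|aa'|-\xi^2(1+|a|)(1+|a'|)$. Equations (C1) and (C4) thus imply

$$
|\Omega|\,b(t)\,b(t')\le e^{t'-t}\qquad(t\in I_k,\ t'\in I_{k+m}).\tag{C5}
$$

Moreover $\int_{I_k}a\,dt=1+O(\eta)$ and $\xi\tau\to0$, so $\int_{I_k}b\,dt\ge1-o(1)$.

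Let $J_k^\pm=\sup_{t\in I_k}b(t)e^{\pm t}$. Equation (A3) gives

$$
1-o(1)\le\int_{I_k}b\,dt\le2\sqrt{J_k^+J_k^-}.
$$

Equation (C5) gives $|\Omega|J_k^+J_{k+m}^-\le1$. Multiply these $n$ inequalities and use $J_{k+n}^-=e^{-\tau}J_k^-$ to obtain

$$
|\Omega|^n\le\frac{e^{m\tau}}{\prod_{k=1}^nJ_k^+J_k^-}\le\big(4+o(1)\big)^ne^{m\tau}.
$$

All estimates are uniform over protocols, so this completes the proof of Theorem 2. ∎

## Appendix D: The open triangle

We prove Theorem 3(c). Throughout, $A=\phi g^2/f^2\to\infty$ and $\delta=rg/f=r\sqrt{A/\phi}$.

**Construction.** Use Appendix B with $m=1$, and choose $0\le s_0\le\ell/2$. Start at $s=s_0$ in stage 0, stop at $s=\ell-s_0$ in stage 2, and omit the pushes along $w_0$. With $c=2(1-e^{-\ell/2})$, the path has the two sides $cw_1$ and $cw_2$. Hence $A=c^2e^\ell$ and $X(\tau)=-cw_0$.

The initial basis is $x=e^{-s_0}w_0$, $y=e^{s_0-\ell}w_1$, so $|X(\tau)|=ce^{s_0}$. The residual equals $r$ if $e^{2s_0-\ell}=r^2/\phi$, which is an allowed choice for large $A$.

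The final basis is $x'=-y-(r^2/\phi)x$, $y'=x$. As in Appendix B, a pulse of duration at most $r^2/\phi$ restores the motion. The total time is at most

$$
3\ell-2s_0+r^2/\phi+o(1)=2\ln(A/4)+\ln(\phi/r^2)+r^2/\phi+o(1).
$$

**Optimality.** Take any restoring single-mode protocol with $|X(\tau)|\le\delta$. After it ends, attenuate the quadrature along $M(\tau)X(\tau)$ for a time $d=\ln(1+|X(\tau)|/2)$, and then amplify it for the same time. Apply the full force against that direction throughout.

This shortens $X$ by $2(e^d-1)=|X(\tau)|$. It adds no phase, because $v$ is parallel to $X$, and it leaves $M$ unchanged at the end. The extended protocol is closed and restoring, so Theorem 2 gives

$$
\tau+2\ln(1+\delta/2)\ge3\ln(A/4)-o(1).
$$

Substituting $\delta=r\sqrt{A/\phi}$ yields $\tau\ge2\ln(A/4)+\ln(\phi/r^2)-o(1)$. ∎

## Appendix E: Error estimates

Take the protocol of Appendix B with $m=1$ and $\ell\ge1$, and start it at $s=\ell/2$. Each $w_k$ then has initial norm at most $\sqrt2\,e^{\ell/2}$. Every later basis vector is some $w_k$ multiplied by a factor of at most one, and the junction pulses have bounded gain. Therefore

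$$
\|M(t)\|=\|M(t)^{-1}\|=O(e^{\ell/2})=O(\sqrt A).
$$

In stage $k$, the vector $X$ is a combination of $w_k$ and $w_{k+1}$ with bounded coefficients. Hence $|MX|=O(e^s+e^{\ell-s})$ and $\int|MX|\,dt=O(A)$.

To first order, a frequency offset $\Delta$ changes $X(\tau)$ by $-(\Delta/g)\int M^{-1}(iMX)\,dt$. This has norm $O(A^{3/2}|\Delta|/g)$. Multiplying by $f/g=\sqrt{\phi/A}$ gives Eq. (13).
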